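\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{\textsc{Claim}}

\newcommand{\N}{\mathbf N}
\newcommand{\Pf}{\mathcal P_{\rm fin}}
\newcommand{\Px}{\mathcal P_{{\rm fin},\times}}
\newcommand{\Po}{\mathcal P_{{\rm fin},0}(\mathbf N)}
\newcommand{\Ca}{\mathsf{Ca}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\setlist[enumerate]{label={\rm(\roman*)}}

\begin{document}

\title[Distances and catenary degrees of power monoids]{Power Monoids: A Short Route to \\ Distances and Catenary Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Dedekind-finite, non-torsion monoid, and let $\Pf(H)$ be the monoid of its non-empty finite subsets under setwise multiplication. Fan and Tringali proved that every positive integer is both a distance and a catenary degree of $\Pf(H)$, and that any two integers $\ge 2$ lie in a common set of lengths. We give a short, self-contained proof of their theorem in full. It uses a single family of sets of integers, whose factorizations can be read from decimal digits. In a separate section, we use the same idea to prove their conjecture that every non-empty finite subset of $\N_{\ge 2}$ is a set of lengths of $\Pf(H)$.
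\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An element of a monoid may be a product of atoms in many ways, and factorization theory measures this by invariants such as sets of lengths, distances, and catenary degrees \cite{GH}. Fan and Tringali \cite{FT} carried these notions over to arbitrary monoids and applied them to power monoids, where factoring amounts to decomposing a set into irreducible sets. For later developments, see the survey \cite{Tr}.

Their main result, \cite[Theorem 4.11]{FT}, concerns the power monoid and the restricted power monoid of a Dedekind-finite, non-torsion monoid. Both inherit every set of lengths of $\Po$, the additive monoid of finite subsets of $\N$ containing $0$. In both, the sets of lengths containing a given $k \ge 2$ have union $\N_{\ge 2}$, and every positive integer occurs as a distance and as a catenary degree. Our purpose is to give a simpler proof of this result, which is stated below as Theorem \ref{th:main}.

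It is easy to write down a set with one short and one long factorization. The difficulty is to show that it has no others. We avoid most of this difficulty by choosing a set that begins with a cube $Q = \{0,1\} + \{0,10\} + \cdots + \{0,10^{n-1}\}$, followed by a long gap. Exactly one atom of a factorization can cross the gap. The others must divide $Q$, so they are among the sets $\{0,10^i\}$. Only one unknown atom remains, and its elements are determined by their digits.

\subsection{Plan of the paper and background}
We fix terminology in \S~\ref{sec:fact} and reduce the problem to $\Po$ in \S~\ref{sec:power}. The reduction follows the ideas of \cite[Propositions 3.2 and 3.5, Theorem 3.8]{FT}, but we prove directly all that we use. The new argument is in \S~\ref{sec:add}, which ends with the main theorem.

In \cite{FT}, a set with exactly two factorizations, of lengths $2$ and $n+1$, is obtained for $n \ge 2$ as $\sum_{i=1}^{n+1}\{0,u_i\}$, where the $u_i$ grow quickly and $u_{n+1} = u_1 + \cdots + u_{n-1} + 2u_n$. Its analysis occupies Lemmas 4.4--4.7 and Propositions 4.3, 4.9, and 4.10 there. Unions of sets of lengths are handled by a second family (Propositions 4.2 and 4.8), and catenary degree $1$ by a further example. Reinhart \cite[Theorem 3.5]{Re} constructed other sets with two factorizations by recursion, with a long inductive proof; they have an additional cancellation property, which he used to show that $\Po$ is fully elastic.

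We keep the additive relation of Fan and Tringali, as well as their device of telling atoms apart by cardinality. What is new is the isolated cube in front of their configuration. It makes the case analysis unnecessary, and no induction on $n$ or separate irreducibility criterion is needed either. Splitting a sumset along a gap is also used in the proof of \cite[Theorem 3.5(1)]{Re}. It is analogous to the familiar fact that all factors but one of a linear polynomial over a domain are common divisors of its coefficients; for another role of common divisors in power monoids, see \cite{DGHLS}.

Lastly, \S~\ref{sec:all} proves the conjecture of \cite[\S~5]{FT}, which is listed as open in \cite[Conjecture 5.1]{Tr} and for which partial results are given in \cite{Re}. This is a counterpart of Kainrath's theorem on Krull monoids \cite{Ka}. The proof of the main theorem does not depend on that section.

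\subsection{Generalities}
We write $\N$ for the non-negative and $\N^+$ for the positive integers, and $\llb a,b \rrb$ for the set of integers $x$ with $a \le x \le b$. By convention, $\sup\varnothing = 0$ and $\inf\varnothing = \infty$. Digits are always decimal, and the digit in \emph{position} $i$ is the coefficient of $10^i$.

\section{Factorization theory}\label{sec:fact}

Let $M$ be a monoid with group of units $M^\times$. It is \emph{non-torsion} if some element has pairwise distinct powers, and \emph{Dedekind-finite} if $xy = 1$ implies $yx = 1$. In the latter case every factor of a unit is a unit: if $xy = w \in M^\times$, then $x(yw^{-1}) = 1$, so $x$ is a unit, and hence so is $y$. We call $M$ \emph{linearly orderable} if it has a total order for which all left and right multiplications are strictly increasing.

An \emph{atom} is a non-unit that is not a product of two non-units. The \emph{associates} of $x$ are the elements of $M^\times x M^\times$; clearly, associates of atoms are atoms. A \emph{factorization} of $x$ is a word $a_1 \ast \cdots \ast a_k$ of atoms with product $x$, and $\mathsf L_M(x)$ is the set of the lengths $k \ge 0$ of these words. If this set is finite and non-empty for every non-unit $x$, then $M$ is a \emph{BF-monoid}. We denote by $\mathscr L(M)$ the family of all non-empty sets $\mathsf L_M(x)$, by $\mathscr U_k(M)$ the union of those that contain $k$, and by $\Delta(M)$ the set of all differences between consecutive elements of a member of $\mathscr L(M)$.

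Given two factorizations of $x$, delete as many pairs of associate letters as possible, each pair consisting of one letter from each word. The larger of the two remaining lengths is their \emph{distance}. Factorizations at distance $0$ are \emph{equivalent}, and the distance depends only on equivalence classes. The \emph{catenary degree} $\mathsf c_M(x)$ is the infimum of the $d \in \N$ such that any two factorizations of $x$ are joined by a finite chain of factorizations of $x$ with successive distances at most $d$. We let $\Ca(M)$ be the set of non-zero values of $\mathsf c_M$.

Two consequences of the definition will be used. First, $\mathsf c_M(x) \le \sup \mathsf L_M(x)$. Second, if $x$ has exactly two classes of factorizations, then $\mathsf c_M(x)$ is the distance between them.

\section{Power monoids}\label{sec:power}

Throughout this section, $H$ is a Dedekind-finite monoid. Its \emph{power monoid} $\Pf(H)$ consists of the non-empty finite subsets of $H$, with product $XY = \{xy : x \in X,\ y \in Y\}$. The sets that meet $H^\times$ form the \emph{restricted power monoid} $\Px(H)$. For $H = (\N,+)$ the latter is $\Po$, which is written additively.

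\begin{proposition}\label{prop:basic}
The following hold:
\begin{enumerate}
\item $\Pf(H)$ and $\Px(H)$ are Dedekind-finite, and the units of either are the sets $\{u\}$ with $u \in H^\times$. In particular, associate sets have the same cardinality.
\item Every $X \in \Px(H)$ has the same set of lengths and the same catenary degree in $\Px(H)$ as in $\Pf(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $UV = \{1\}$, then every element of $U$ is a two-sided inverse of every element of $V$. Hence $U = \{u\}$ and $V = \{u^{-1}\}$ for a unit $u$.

(ii) If a product of sets contains a unit, then so does each factor. Thus every factor of $X$ lies in $\Px(H)$. By (i), the factorizations of $X$ and their distances are therefore the same in the two monoids.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $H$ is a linearly orderable BF-monoid, then all sets of lengths of $\Pf(H)$ are finite.
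\end{proposition}

\begin{proof}
Fix a suitable order. For $Y, Z \in \Pf(H)$, the subsets $Y(\min Z)$ and $(\max Y)Z$ of $YZ$ share exactly one element, so $|YZ| \ge |Y| + |Z| - 1$. Consequently, in a factorization $A_1 \ast \cdots \ast A_k$ of $X$, at most $|X|-1$ letters have more than one element. Each of the others consists of a single non-unit of $H$. In the product $\max X = (\max A_1) \cdots (\max A_k)$, split every non-unit factor into atoms of $H$ and absorb the unit factors into adjacent atoms. This shows that there are at most $\sup \mathsf L_H(\max X)$ non-unit factors, whence $k \le |X| - 1 + \sup \mathsf L_H(\max X)$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Suppose that $g \in H$ has pairwise distinct powers, and put $\Phi(X) := \{g^x : x \in X\}$ for $X \in \Po$. Applied letter by letter, $\Phi$ sends factorizations of $X$ to factorizations of $\Phi(X)$ in $\Px(H)$, and every factorization of $\Phi(X)$ is equivalent to one obtained in this way.
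\end{proposition}

\begin{proof}
The map $\Phi$ is an injective homomorphism that preserves cardinalities. In particular, $\Phi(X)$ is a unit only for $X = \{0\}$.

Let $\Phi(X) = Y_1 \cdots Y_k$ in $\Px(H)$. Choose $y_i \in Y_i$ with $y_1 \cdots y_k = 1$. The elements $u_i := y_1 \cdots y_i$ are units, with $u_0 = u_k = 1$. The sets $u_{i-1} Y_i u_i^{-1}$ contain $1$ and have product $\Phi(X)$, so each is a subset of $\Phi(X)$ and equals $\Phi(X_i)$ for some $X_i \in \Po$. Thus
\begin{equation}\label{eq:lift}
X = X_1 + \cdots + X_k, \quad\text{with } \Phi(X_i) \text{ associate to } Y_i \text{ for each } i.
\end{equation}
The case $k = 2$ shows that $\Phi(A)$ is an atom whenever $A$ is. The converse holds because $\Phi$ sends non-units to non-units. Both assertions now follow from \eqref{eq:lift}.
\end{proof}

\section{Some combinatorics of digits}\label{sec:add}

We now work in $\Po$, where the only unit is $\{0\}$, and we identify factorizations that differ only in order. Every divisor of a set $X$ is a subset of $X$, and $\max(A+B) = \max A + \max B$. It follows that two-element sets are atoms, that every $X$ has a factorization, and that no factorization of $X$ is longer than $\max X$.

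Fix $n \in \N^+$ and let $E := \llb 0, n-1 \rrb$. For $I \subseteq E$, let $\mathfrak q_I$ be the word whose letters are the atoms $\{0,10^i\}$ with $i \in I$, each taken once, and let
\[
Q_I := \sum_{i \in I} \{0,10^i\}.
\]
The elements of $Q_I$ have digit $0$ or $1$ in the positions of $I$, and $0$ elsewhere. We put $Q := Q_E$ and $m := \max Q = (10^n-1)/9$.

\begin{lemma}\label{lem:cube}
Every factorization of a divisor of $Q$ is $\mathfrak q_I$ for some $I \subseteq E$.
\end{lemma}

\begin{proof}
Let $Q = A + B$. Two elements of $Q$ add without carries, and the digit $2$ does not occur in $Q$. So no position is non-zero both in an element of $A$ and in an element of $B$; that is, $A \subseteq Q_J$ and $B \subseteq Q_{E \setminus J}$ for some $J \subseteq E$. Since $|A|\,|B| \ge 2^n$, we get $A = Q_J$. Hence the only atoms dividing $Q$ are the sets $\{0,10^i\}$ with $i \in E$. None can be repeated, because $2 \cdot 10^i \notin Q$.
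\end{proof}

\begin{lemma}\label{lem:gap}
Let $X = Q \cup Y$, where $\varnothing \ne Y \subseteq \llb t, 2t-1 \rrb$ for some integer $t > 2m$. Then every factorization of $X$ has the form $\mathfrak q_I \ast B$, with $I \subseteq E$ and $B$ an atom.
\end{lemma}

\begin{proof}
Add up the maxima of the letters one at a time. The partial sums lie in $X$ and run from $0$ to $\max X$, so at some step they jump from at most $m$ to at least $t$. The corresponding letter $B$ has $\max B \ge t - m > m$, and so $\max B \ge t$, as $B \subseteq X$. The sum $A$ of the other letters then has $\max A < t$, which gives $A \subseteq Q$. Since $2m < t$, intersecting $X = A + B$ with $\llb 0, t-1 \rrb$ yields $Q = A + (B \cap Q)$. Now apply Lemma \ref{lem:cube} to $A$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $p := 10^n + m$ be the number written with $n+1$ ones, and set
\[
T := \{0,\, 10^n,\, p+1\}, \qquad X_n := Q + T, \qquad S := (Q_{E \setminus \{0\}} + T) \cup \{p\}.
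\]
Then $X_n$ has exactly two factorizations, namely $\mathfrak q_E \ast T$ and $\{0,1\} \ast S$.
\end{proposition}

For instance, $X_2 = \{0,1\} + \{0,10\} + \{0,100,112\} = \{0,1\} + \{0,10,100,110,111,112,122\}$.

\begin{proof}
The set $X_n$ is the disjoint union of three \emph{blocks}, each consisting of all numbers with the digits shown:
\[
\begin{array}{c|ccc}
\text{block} & \text{position } n & \text{positions } n-1, \ldots, 1 & \text{position } 0 \\ \hline
Q & 0 & 0 \text{ or } 1 & 0 \text{ or } 1 \\
10^n + Q & 1 & 0 \text{ or } 1 & 0 \text{ or } 1 \\
p+1+Q & 1 & 1 \text{ or } 2 & 2 \text{ or } 3
\end{array}
\]
Call $x \in X_n$ \emph{low} at $i \in E$ if its digit in position $i$ is the smaller of the two allowed in its block. Note that $p$ is low nowhere. We claim that, for $i \in E$,
\begin{equation}\label{eq:step}
\text{if } x,\ x + 10^i \in X_n \text{ and } x \text{ is not low at } i, \text{ then } i = 0 \text{ and } x = p.
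\end{equation}
Indeed, $x$ and $x + 10^i$ lie in different blocks and differ only in position $i$. As they agree in position $n$, these are the last two blocks. The last column of the table then forces $i = 0$ and shows that $x$ ends in $1$, and the middle column shows that its remaining digits are $1$.

For $I \subseteq E$, the elements that are low at every $i \in I$ form the set $C_I := Q_{E \setminus I} + T$, and the translates $x + Q_I$ with $x \in C_I$ partition $X_n$.

By Lemma \ref{lem:gap} with $t = 10^n$, any factorization of $X_n$ has the form $\mathfrak q_I \ast B$. Then $x, x + 10^i \in X_n$ for all $x \in B$ and $i \in I$. By \eqref{eq:step}, either $B \subseteq C_I$, or $I = \{0\}$ and $B \setminus C_I = \{p\}$. In both cases $C_I \subseteq B$. For if $x \in C_I \setminus B$, then $x + Q_I$ is disjoint from $(B \cap C_I) + Q_I$; so we are in the second case and $\{x,x+1\} \subseteq \{p,p+1\}$, although $x \ne p$.

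Therefore $B = C_I$, or else $I = \{0\}$ and $B = S$. Since $C_I = Q_{E \setminus I} + T$ can be an atom only for $I = E$, the two words in the statement are the only candidates. On the other hand,
\[
X_n = \{0,1\} + C_{\{0\}} = \{0,1\} + S,
\]
because $p, p+1 \in X_n$. Factoring the distinct sets $C_{\{0\}}$ and $S$ into atoms gives two distinct factorizations of $X_n$, so both candidates occur.
\end{proof}

This is all that is needed for the theorem of Fan and Tringali.

\begin{theorem}\label{th:main}
For every Dedekind-finite, non-torsion monoid $H$, we have:
\begin{enumerate}
\item $\mathscr L(\Pf(H)) \supseteq \mathscr L(\Px(H)) \supseteq \mathscr L(\Po)$.
\item $\mathscr U_k(\Pf(H)) = \mathscr U_k(\Px(H)) = \mathscr U_k(\Po) = \N_{\ge 2}$ for all $k \ge 2$.
\item $\Delta(\Pf(H)) = \Delta(\Px(H)) = \Delta(\Po) = \N^+$.
\item $\Ca(\Pf(H)) \supseteq \Ca(\Px(H)) \supseteq \Ca(\Po) = \N^+$.
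\end{enumerate}
If $H$ is moreover a linearly orderable BF-monoid, then all three sets in {\rm(iv)} equal $\N^+$.
\end{theorem}

\begin{proof}
(i) Combine Propositions \ref{prop:basic}(ii) and \ref{prop:transfer}.

(ii) By Proposition \ref{prop:two}, the set of lengths of $X_n$ is $\{2,n+1\}$. So, for $2 \le a \le b$, the sum of $X_{b-a+1}$ and $a-2$ copies of $\{0,1\}$ has factorizations of lengths $a$ and $b$. By (i), all three unions contain $\N_{\ge 2}$. They contain neither $0$ nor $1$, since in a Dedekind-finite monoid a product of two or more atoms is neither a unit nor an atom.

(iii) For each $d \in \N^+$, the set of lengths of $X_{d+1}$ is $\{2,d+2\}$. Now use (i).

(iv) Let $n \ge 1$. By Propositions \ref{prop:transfer} and \ref{prop:two}, the factorizations of $\Phi(X_n)$ in $\Px(H)$ are, up to equivalence, the images of $\mathfrak q_E \ast T$ and $\{0,1\} \ast S$. These have lengths $n+1$ and $2$, and share the letter $\Phi(\{0,1\})$. The letter $\Phi(S)$ has at least four elements, whereas each letter of the first word has at most three, so no second pair of associates can be deleted. The distance is therefore $n$, and $\Phi(X_n)$ has catenary degree $n$. The same count applies to $X_n$ itself.

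Thus $\Ca(\Px(H))$ and $\Ca(\Po)$ contain $\N^+$. The latter equals $\N^+$, because sets of lengths in $\Po$ are finite. The first inclusion in (iv) follows from Proposition \ref{prop:basic}(ii).

Finally, if $H$ is a linearly orderable BF-monoid, then $\Ca(\Pf(H)) \subseteq \N^+$ by Proposition \ref{prop:bounded}.
\end{proof}

\section{Prescribed sets of lengths}\label{sec:all}

Lemma \ref{lem:gap} puts no restriction on the shape of $Y$. A different choice of $Y$ gives the following.

\begin{theorem}\label{th:all}
Let $r \ge 1$ and $\ell_1, \ldots, \ell_r \in \N_{\ge 2}$. Some $X \in \Po$ has exactly $r$ factorizations, and their lengths are $\ell_1, \ldots, \ell_r$. In particular, if $H$ is Dedekind-finite and non-torsion, then every non-empty finite subset of $\N_{\ge 2}$ belongs to $\mathscr L(\Px(H))$ and to $\mathscr L(\Pf(H))$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Theorem \ref{th:main}(i). We keep the notation of \S~\ref{sec:add}. If $r = 1$, take $n = \ell_1$ and $X = Q$, and use Lemma \ref{lem:cube}. Otherwise, let $n := \sum_s (\ell_s - 1)$ and partition $E$ into sets $E_1, \ldots, E_r$ with $|E_s| = \ell_s - 1$. Call a pair $i < j$ in $E$ \emph{mixed} if $i$ and $j$ lie in different parts. Consider the nine-point subset of $\N \times \N$
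\[
W := \bigl(\{0,1\} \times \{0,1\}\bigr) \cup \bigl(\{2,3\} \times \{2,3\}\bigr) \cup \{(2,1)\},
\qquad\qquad
\begin{matrix}
\cdot & \cdot & \bullet & \bullet \\[-3pt]
\cdot & \cdot & \bullet & \bullet \\[-3pt]
\bullet & \bullet & \star & \cdot \\[-3pt]
\bullet & \bullet & \cdot & \cdot
\end{matrix}
\]
drawn with a star at $(2,1)$. By inspection:
\begin{enumerate}[label={\rm(\textsc{w}\arabic*)}]
\item\label{w1} Each non-empty row or column of $W$ consists of two or three consecutive points.
\item\label{w2} No translate of $\{0,1\} \times \{0,1\}$ contained in $W$ contains $(2,1)$.
\end{enumerate}
For a mixed pair $i < j$, let $W_{ij}$ be the set of numbers in $\llb 0, 10^n - 1 \rrb$ whose digits in positions $i$ and $j$, in this order, form a point of $W$, and whose other digits are $0$ or $1$. Put $t_{ij} := (n^2 + ni + j)10^n$, and let $X$ be the union of the \emph{blocks} $Q$ and $t_{ij} + W_{ij}$, over all mixed pairs.

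Lemma \ref{lem:gap} applies to $X$ with $t = n^2 10^n$. The block of $x \in X$ is determined by its digits in positions $\ge n$, and its other digits are at most $3$. So adding to $x$ a number below $10^n$ with digits at most $3$ causes no carry and cannot lead to another block.

\begin{claim}\label{cl:div}
For $I \subseteq E$, the set $Q_I$ divides $X$ if and only if $I \subseteq E_s$ for some $s$.
\end{claim}

By \ref{w1}, $W_{ij}$ is a union of translates of $Q_{E \setminus \{j\}}$, and also a union of translates of $Q_{E \setminus \{i\}}$. If $I \subseteq E_s$, then $I$ omits a member of each mixed pair. So every block is a union of translates of $Q_I$, and $Q_I$ divides $X$. Conversely, suppose that $Q_I$ divides $X$ and $I$ contains a mixed pair $i < j$. Then $t_{ij} + 2 \cdot 10^i + 10^j$ lies in a translate of $Q_{\{i,j\}}$ contained in $X$. This translate stays in one block, and its digits in positions $i$ and $j$ contradict \ref{w2}.

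\begin{claim}\label{cl:cancel}
For each $I \subseteq E$, there is at most one set $B$ with $X = Q_I + B$.
\end{claim}

Let $d = 10^i$ with $i \in E$. A four-term progression in $X$ with difference $d$ would stay in one block and vary only in position $i$; by \ref{w1}, there is none. Suppose now that $Z = \{0,d\} + D \subseteq X$. If $z, z+d \in Z$ and $z \notin D$, then $z-d, z+d \in D$, and $Z$ contains the progression $z-d, z, z+d, z+2d$, which is impossible. Hence $D = \{z \in Z : z + d \in Z\}$ is determined by $Z$. As $D \subseteq X$, we can cancel the summands of $Q_I$ one at a time, and the claim follows.

\smallskip
By Claim \ref{cl:div}, we may write $X = Q_{E_s} + B_s$ for each $s$. Here $B_s \not\subseteq Q$, since $\max X > 2m$. Any factorization of $X$ has the form $\mathfrak q_I \ast B$ by Lemma \ref{lem:gap}. Then $I \subseteq E_s$ for some $s$ by Claim \ref{cl:div}, and $B = Q_{E_s \setminus I} + B_s$ by Claim \ref{cl:cancel}. Since $B$ is an atom, $I = E_s$ and $B = B_s$. So the only candidates are the $r$ distinct words $\mathfrak q_{E_s} \ast B_s$, of lengths $\ell_s$. Each occurs: factoring $B_s$ into atoms gives a factorization of $X$ containing the letters of $\mathfrak q_{E_s}$, and only the $s$-th candidate contains them.
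\end{proof}

\end{document}
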